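\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\IND}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\mhat}{\widehat m}
\newcommand{\mtilde}{\widetilde m}

\title{Sharp rates for locally private regression\\ with arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax excess prediction risk for a $\beta$-H\"older regression function on $[0,1]^d$ under $\alpha$-local differential privacy, when the response is bounded and the design distribution is arbitrary. For $\alpha\le1$ and $N=n\alpha^2$, the rate is $N^{-\beta/(\beta+d)}$ if $\beta<d$ and $N^{-1/2}$ if $\beta>d$. For $\beta=d$ it is $(\log N/N)^{1/2}$ without interaction and $N^{-1/2}$ with interaction, and two rounds suffice. This extends to every $\beta>0$, and also corrects, a theorem stated by Gy\"orfi and Kroll for $\beta\le1$.
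\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random vector with law $P$ on $[0,1]^d\times[-T,T]$. Write $\mu$ for the law of $X$ and $m(x)=\E[Y|X=x]$ for the regression function. The excess prediction risk of a function $g$ is
\[
\E[(g(X)-Y)^2]-\E[(m(X)-Y)^2]=\int(g-m)^2\,d\mu=:\|g-m\|_\mu^2 .
\]
Fix $\beta,C>0$ and put $s=\lceil\beta\rceil-1$. The H\"older class $\cF=\cF(\beta,C)$ consists of the functions $g\in C^s([0,1]^d)$ with $|\partial^\kappa g|\le C$ for $|\kappa|\le s$ and
\[
|\partial^\kappa g(x)-\partial^\kappa g(x')|\le C|x-x'|^{\beta-s}\qquad\text{for }|\kappa|=s .
\]
Let $\cP$ be the set of all $P$ with $m\in\cF$. No condition is placed on $\mu$. Throughout, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\beta,C,d,T$.

If independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$ are observed directly, the classical rate is $n^{-2\beta/(2\beta+d)}$, and an irregular design does no harm. For Lipschitz functions, for example, the partitioning estimate attains it for every $\mu$ \citep[Theorem~4.3]{GKKW}. We ask whether the design is equally harmless when each observation must be anonymized under $\alpha$-local differential privacy (LDP). Put $N=n\alpha^2$.

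\citet{BGW} studied a private partitioning estimate. For $\beta=1$ they obtained the rate $n^{-1/(d+1)}$, up to a logarithm, under a strong density assumption on $\mu$. They suggested that convergence may be arbitrarily slow without it. \citet{CCV} treat higher smoothness, up to logarithms, for a uniform design on $[0,1]$ and approximate privacy. The closest work is \citet{GK}. For $\beta\le1$ and bounded $\alpha$ they give the lower bound $N^{-\beta/(\beta+d)}$, and their Theorem~3.1 states that a non-interactive procedure attains this rate for every design. However, the estimator in that theorem is inconsistent for some designs, as we show at the start of Section~\ref{s:rate}.

We settle the question for all $\beta$ and $d$. Let
\[
\mathcal R^{\rm ni}=\inf_{Q,\,\mtilde}\ \sup_{P\in\cP}\E\|\mtilde-m\|_\mu^2 ,
\]
where $Q$ runs over the non-interactive $\alpha$-LDP mechanisms and $\mtilde$ over the estimators based on the output of $Q$. Define $\mathcal R^{\rm seq}$ in the same way with sequentially interactive mechanisms.

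\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$ and $N\ge2$. Up to constant factors, the minimax risks are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 &\beta<d&\beta=d&\beta>d\\ \hline
\mathcal R^{\rm ni}&N^{-\beta/(\beta+d)}&N^{-1/2}\sqrt{\log N}&N^{-1/2}\\
\mathcal R^{\rm seq}&N^{-\beta/(\beta+d)}&N^{-1/2}&N^{-1/2}
\end{array}
\]
\end{theorem}

Thus the rate stated by Gy\"orfi and Kroll can be attained, by a different procedure, on the whole range $\beta<d$. At $\beta=d$, which includes Lipschitz functions of one variable, it can be attained with interaction but not without. Beyond this point, additional smoothness no longer helps.

A barrier at $N^{-1/2}$ is known for private linear regression with ill-conditioned covariates; see \citet{DR} and \citet{CLRS}. Our lower bound for $\beta>d$ has the same cause. The main new points are the upper bounds and the two rates at $\beta=d$. Gains from interaction are known in other problems, such as the estimation of quadratic functionals \citep{BRS}. \citet{LCH} found sharp logarithmic factors at smoothness $d$ for private distribution estimation in integral probability metrics. In their problem, unlike ours, interaction does not remove the logarithm.

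Section~\ref{s:privacy} describes the privacy mechanisms. Section~\ref{s:rate} defines the estimator and states the upper bounds, and Section~\ref{s:lower} states the lower bounds. Together these give Theorem~\ref{thm:main}. The proofs are in Section~\ref{s:proofs}.

\section{Anonymization at several resolutions}\label{s:privacy}

In a \emph{sequentially interactive} mechanism, individual $i$ releases a message $Z_i$ with values in a standard Borel space. It is drawn from a Markov kernel $Q_i(\cdot\,|X_i,Y_i,Z_1,\dots,Z_{i-1})$. The mechanism is \emph{$\alpha$-LDP} if
\[
Q_i(E\,|x,y,z_1,\dots,z_{i-1})\le e^\alpha\,Q_i(E\,|x',y',z_1,\dots,z_{i-1})
\]
for all $i$, all measurable $E$ and all values of the arguments. It is \emph{non-interactive} if no $Q_i$ depends on earlier messages. We write $\delta=N^{-1/2}$.

A \emph{cell of level $j\ge0$} is one of the $2^{jd}$ cubes of the $j$-th dyadic partition of $[0,1]^d$, with boundaries assigned so that the partitions are nested. A cell $A$ has level $j(A)$, side length $h_A=2^{-j(A)}$, volume $\lambda(A)=h_A^d$ and centre $x_A$. Unless $A$ is the root $[0,1]^d$, it has a parent $A^-$. Consider the vector of local monomials
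\[
\Phi_A(x,y)=\IND_A(x)\left(\Big(\frac yT\Big)^{b}\Big(\frac{x-x_A}{h_A}\Big)^{\kappa}\right)_{b\in\{0,1\},\ |\kappa|\le2s}\in[-1,1]^D,
\]
where $D=2\binom{2s+d}{d}$. Let $I$ be a group of at least $n/3$ individuals, with empirical measure $P_I$. Each of the following mechanisms gives unbiased estimates $\widetilde\Phi_A$ of $P_I\Phi_A$, conditionally on the raw data. We denote the errors by
\[
\xi_A=\widetilde\Phi_A-P_I\Phi_A .
\]
The vectors $\zeta_{iA}\in\R^D$ are independent and have independent coordinates with density $e^{-|t|}/2$.

\medskip\noindent\emph{The weighted mechanism.}
Let $\cS$ be a finite family of cells with weights $w_A>0$ such that $\sum_{A\in\cS}w_A\IND_A\le1$. Individual $i\in I$ releases
\[
Z_{iA}=\Phi_A(X_i,Y_i)+\frac{2D}{\alpha w_A}\,\zeta_{iA},\qquad A\in\cS .
\]
The logarithm of the ratio of the output densities for two inputs is at most $\frac\alpha2\sum_Aw_A(\IND_A(x)+\IND_A(x'))\le\alpha$. Hence the mechanism is $\alpha$-LDP. For $\widetilde\Phi_A=|I|^{-1}\sum_{i\in I}Z_{iA}$ we have
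\begin{equation}\label{eq:noise1}
\E|\xi_A|^2\lesssim\delta^2/w_A^2 .
\end{equation}

\noindent\emph{The random level mechanism.}
Individual $i\in I$ draws $U_i$ uniformly from $\{0,\dots,J\}$, independently of the data. The message consists of $U_i$ and of $Z_{iA}=\Phi_A(X_i,Y_i)+(2D/\alpha)\zeta_{iA}$ for all cells $A$ of level $U_i$. Given $U_i$, this is a weighted mechanism, so it is $\alpha$-LDP. Put
\[
\widetilde\Phi_A=\frac{J+1}{|I|}\sum_{i\in I:\,U_i=j(A)}Z_{iA}.
\]
Conditioning on the raw data gives, for $\alpha\le1$,
\begin{equation}\label{eq:noise2}
\E|\xi_A|^2\le\frac{J+1}{|I|}\Big(D+\frac{8D^3}{\alpha^2}\Big)\lesssim(J+1)\delta^2 .
\end{equation}

\begin{remark}
These devices are familiar for counts. \citet{HVZ} add level-dependent noise on a hierarchical partition in the central model, and \citet{CKS} sample a level in the local model. Trees grown from noisy counts, which we use below, appear in \citet{ZXX}. Least squares with perturbed moments is used for private linear regression by \citet{STU}.
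\end{remark}

\section{Rates of convergence}\label{s:rate}

The estimator of \citet{GK} uses a single partition into $N_n$ cells. On a cell $A$ it equals, after thresholding and truncation at $\pm T$,
\[
\frac{\widetilde\nu_n(A)}{\frac34\widetilde\mu_n(A)+\frac1{4N_n}},
\]
where $\widetilde\nu_n(A)$ and $\widetilde\mu_n(A)$ are noisy averages of $Y_i\IND_A(X_i)$ and $\IND_A(X_i)$. Let $X$ be constant, let $Y=T/2$, and fix $\alpha$. On the cell containing $X$, the ratio tends to $2T/3$ in probability, so the risk tends to $T^2/36$. The step that fails in their proof is the assertion that the non-private risk bound survives this change of the denominator. We therefore take a different route, based on least squares.

\medskip

For $g\in\cF$ let $g_A$ be the Taylor polynomial of degree $s$ of $g$ at $x_A$. Let $\|\cdot\|_A$ be the supremum norm on $A$, or on $A\times[-T,T]$ for functions of $(x,y)$. By Taylor's theorem,
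\begin{equation}\label{eq:taylor}
\|g-g_A\|_A\lesssim h_A^\beta,\qquad\|g_A\|_A\lesssim1 .
\end{equation}
Suppose that $u(x,y)=u_0(x)+yu_1(x)$ with polynomials $u_0,u_1$ of degree at most $2s$. Then $\IND_Au=\langle\gamma_A(u),\Phi_A\rangle$ for a unique $\gamma_A(u)\in\R^D$, which is linear in $u$. Rescaling to the unit cube and using the equivalence of norms in finite dimension, we get
\begin{equation}\label{eq:coef}
|\gamma_A(u)|\lesssim\|u\|_A .
\end{equation}

A \emph{tree} $\cT$ is the set of all cells obtained by starting from the root and, finitely often, splitting a cell into its $2^d$ children. Its unsplit cells, the \emph{leaves}, form a partition $\cL$ of $[0,1]^d$. Put $g_\cT=\sum_{A\in\cL}g_A\IND_A$, and write $\ell(f)(x,y)=f(x)^2-2yf(x)$. Choose a set $\cO\subseteq\cT\setminus\cL$ of \emph{omitted} cells. For $A\in\cT$ define
\[
\Delta_A(g)=\ell(g_A)\IND_{\{A\notin\cO\}}-\ell(g_{A^-})\IND_{\{A^-\notin\cO\}},
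\]
where the second term is absent for the root. Let $\cS$ consist of the cells of $\cT\setminus\cO$ and their children in $\cT$. Then $\Delta_A(g)=0$ for $A\in\cT\setminus\cS$. Summing along the path from the root to a leaf gives
\begin{equation}\label{eq:telescope}
\ell(g_\cT)=\sum_{A\in\cS}\IND_A\,\Delta_A(g).
\end{equation}
Our estimator minimizes the resulting private version of $P_I\ell(g_\cT)$:
\begin{equation}\label{eq:est}
\mhat\in\operatorname*{argmin}_{g\in\cF}\Gamma(g),\qquad
\Gamma(g)=\sum_{A\in\cS}\big\langle\gamma_A(\Delta_A(g)),\widetilde\Phi_A\big\rangle .
\end{equation}
A measurable minimizer exists because $\cF$ is compact in $C^s$ and $\Gamma$ is continuous.

It remains to choose $\cT$, $\cO$ and the mechanism. Assume $n\ge2$ and $N\ge1$. Let $J\ge0$ be the largest integer with
\begin{equation}\label{eq:h}
h:=2^{-J}\ge\delta^{1/(\beta+d)}\vee n^{-1/(2\beta+d)} .
\end{equation}

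\noindent\emph{The case $\beta\ne d$.}
Let $\cT$ contain all cells of level at most $J$, and let $\cO=\emptyset$. All individuals use the weighted mechanism with
\[
w_A=2^{j(A)(d-\beta)/2}/\Sigma,\qquad\Sigma=\sum_{j=0}^J2^{j(d-\beta)/2}.
\]
This procedure is non-interactive.

\medskip\noindent\emph{The case $\beta=d$.}
There are two versions. Put $\tau=h^{2d}$ in the two-round version and $\tau=h^{2d}\sqrt{J+1}$ in the non-interactive version.

The first $\lfloor n/2\rfloor$ individuals use the weighted mechanism on all cells of level at most $J$, with $w_A=\frac12(j(A)+1)^{-2}$. The coordinate $b=0$, $\kappa=0$ of their average is an unbiased estimate $\widetilde\mu(A)$ of $\mu(A)$. Grow $\cT$ from the root, splitting a cell $A$ if and only if
\[
j(A)<J\quad\text{and}\quad\widetilde\mu(A)>2t_A,\qquad\text{where }t_A=\tau/\lambda(A).
\]
Fix an integer $k=k(s,d)\ge1$ such that, for every cell $A$ and every polynomial $p$ of degree at most $s$,
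\begin{equation}\label{eq:k}
\inf_R|p|\ge\tfrac12\|p\|_A\quad\text{for some cell $R\subseteq A$ of level $j(A)+k$.}
\end{equation}
Such a $k$ exists because $|\nabla p|\lesssim\|p\|_A/h_A$ on $A$: take for $R$ a cell whose closure contains a maximizer of $|p|$ on the closure of $A$. Set
\[
\cO=\{A\in\cT:\ A\text{ contains no leaf of level at most }j(A)+k+1\},
\]
and define the \emph{rank} of $A\in\cS$ as $\rho(A)=\#\{A'\in\cS:A'\supseteq A\}$.

The remaining individuals form the group $I$ used in \eqref{eq:est}. In the non-interactive version they use the random level mechanism, for which they need not know $\cT$. In the two-round version they use the weighted mechanism on $\cS$ with $w_A=\frac12\rho(A)^{-2}$. These weights are admissible, since the cells of $\cS$ containing a given point have distinct ranks and hence
\begin{equation}\label{eq:overlap}
\sum_{A\in\cS}\rho(A)^{-2}\IND_A\le2 .
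\end{equation}

\begin{theorem}\label{thm:upper}
Let $\beta>0$, $\alpha>0$, $n\ge2$ and $n\alpha^2\ge1$.
\begin{enumerate}
\item[(a)] The non-interactive procedure for $\beta\ne d$ and the two-round procedure for $\beta=d$ satisfy
\[
\sup_{P\in\cP}\E\|\mhat-m\|_\mu^2\lesssim n^{-\frac{2\beta}{2\beta+d}}\vee(n\alpha^2)^{-\frac\beta{\beta+d}}\vee(n\alpha^2)^{-\frac12}.
\]
\item[(b)] If $\alpha\le1$, the non-interactive procedure for $\beta=d$ satisfies
\[
\sup_{P\in\cP}\E\|\mhat-m\|_\mu^2\lesssim\Big(\frac{1+\log(n\alpha^2)}{n\alpha^2}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:proof:upper}. For $\alpha\le1$ the first term in (a) is dominated by the second.

\begin{remark}
The purpose of $\cO$ is the following. With $\cO=\emptyset$, each cell contributes $h_A^\beta$ times its noise level to our risk bound. For $\beta=d$ all levels then contribute equally, and the random level mechanism yields only $N^{-1/2}(\log N)^{3/2}$. After the omission, the cells of $\cS$ have bounded total volume, whatever the tree. The price is that $\Delta_A$ is no longer a small increment when exactly one of $A$ and $A^-$ is omitted. But with high probability $\mu$ is well spread over such a cell, so that the additional error is controlled by the loss itself.
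\end{remark}

\begin{remark}
The estimator uses $\beta$, $C$ and $T$, but no information on $\mu$. We do not address adaptation to $\beta$, or the cost of minimizing $\Gamma$, which need not be convex.
\end{remark}

\section{Lower bounds}\label{s:lower}

Very simple designs suffice for the lower bounds. For $0<p\le1$, let $\mu_p$ have Lebesgue density $p$ on $H=\{x\in[0,1]^d:x_1<1/2\}$ and $2-p$ on the rest of the cube. Let $\cP_0$ be the set of $P\in\cP$ for which $Y\in\{-T,T\}$ and $\mu=\mu_p$ for some $p$.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1$ and $n\alpha^2\ge1$. Let $\mtilde$ be any estimator based on a sequentially interactive $\alpha$-LDP mechanism.
\begin{enumerate}
\item[(a)] For every $\beta>0$,
\[
\sup_{P\in\cP_0}\E\|\mtilde-m\|_\mu^2\gtrsim(n\alpha^2)^{-\frac\beta{\beta+d}}\vee(n\alpha^2)^{-\frac12}.
\]
\item[(b)] If $\beta=d$ and the mechanism is non-interactive, then
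\[
\sup_{P\in\cP_0}\E\|\mtilde-m\|_\mu^2\gtrsim\Big(\frac{1+\log(n\alpha^2)}{n\alpha^2}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:proof:lower}.

\begin{remark}
For $\beta=d$ there are about $\log N$ equally difficult subproblems, one for each resolution, and each has its own value of $p$. A non-interactive mechanism must divide its information among them without knowing $p$. An interactive one can first learn which resolution matters.
\end{remark}

\begin{remark}
The condition $\alpha\le1$ can be replaced everywhere by $\alpha\le\alpha_0$, with constants depending on $\alpha_0$. Theorem~\ref{thm:upper}(a) holds for all $\alpha$, but we do not claim that it is sharp as $\alpha\to\infty$.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:upper} (Upper bounds)}\label{s:proof:upper}

We first split the loss into an approximation error, a sampling error and a privacy error. This settles the case $\beta\ne d$ at once. The case $\beta=d$ needs three further lemmas about the random tree. Put
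\[
f=\mhat-m,\qquad B=\sum_{A\in\cL}h_A^{2\beta}\mu(A),\qquad G_A=\|\Delta_A(\mhat)-\Delta_A(m)\|_A .
\]

\begin{lemma}\label{lem:basic}
Let $\cT$ and $\cO$ be fixed, with all levels at most $J$. There is a random variable $\Omega\ge0$ with $\E\Omega\lesssim h^{2\beta}$ such that
\[
\|f\|_\mu^2\lesssim B+\Omega+\sum_{A\in\cS}|\xi_A|G_A .
\]
\end{lemma}

\begin{proof}
For $g\in\cF$ let
\[
v_g=\ell(g_\cT)-\ell(m_\cT)=(g_\cT-m_\cT)(g_\cT+m_\cT-2y).
\]
Then $Pv_g=\|g_\cT-m\|_\mu^2-\|m_\cT-m\|_\mu^2$. By \eqref{eq:taylor}, $\|g-g_\cT\|_\mu^2\lesssim B$ on $\cF$. Hence there is a constant $C_1$ with
\[
|v_g|\le C_1,\qquad Pv_g^2\le C_1(\|g-m\|_\mu^2+B),\qquad Pv_g\ge\tfrac12\|g-m\|_\mu^2-C_1B .
\]
Set $c=1/(8C_1)$ and $\Omega=\sup_{g\in\cF}\{(P-P_I)v_g-2cPv_g^2\}$. Since $v_m=0$, we have $\Omega\ge0$. Moreover,
\[
\tfrac12\|f\|_\mu^2-C_1B\le Pv_{\mhat}\le\Omega+\tfrac14(\|f\|_\mu^2+B)+P_Iv_{\mhat}.
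\]
By \eqref{eq:telescope}, $\Gamma(g)=P_I\ell(g_\cT)+\sum_{A\in\cS}\langle\gamma_A(\Delta_A(g)),\xi_A\rangle$. So $\Gamma(\mhat)\le\Gamma(m)$ and \eqref{eq:coef} give $P_Iv_{\mhat}\lesssim\sum_{A\in\cS}|\xi_A|G_A$. This proves the stated inequality.

We bound $\E\Omega$ by the offset symmetrization of \citet{LRS}. Put $u_g=v_g-cv_g^2$, so that $|u_g|\le2|v_g|$. Then
\begin{align*}
(P-P_I)v_g-2cPv_g^2&=(P-P_I)u_g-c(P+P_I)v_g^2\\
&\le(P-P_I)u_g-\tfrac c4(P+P_I)u_g^2 .
\end{align*}
Each $u_g$ lies in the linear space $\mathcal U$ of functions that are polynomials in $(x,y)$ of degree at most $4s+2$ over each leaf. We have $\dim\mathcal U\lesssim h^{-d}$. By Jensen's inequality we may replace $P$ with the empirical measure of an independent copy of the sample. Swapping the two copies of each observation according to independent uniform signs $\varepsilon_i$ leaves the quadratic term unchanged. Therefore
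\[
\E\Omega\le\frac2{|I|}\,\E\sup_{u\in\mathcal U}\sum_{i\in I}\Big(\varepsilon_iu(X_i,Y_i)-\frac c4u(X_i,Y_i)^2\Big).
\]
The supremum equals $|\Pi\varepsilon|^2/c$, where $\Pi$ is the orthogonal projection of $\R^I$ onto $\{(u(X_i,Y_i))_{i\in I}:u\in\mathcal U\}$. Since $\E|\Pi\varepsilon|^2\le\dim\mathcal U$, we get $\E\Omega\lesssim1/(nh^d)\le h^{2\beta}$ by \eqref{eq:h}.
\end{proof}

By \eqref{eq:taylor}, $\|g_A-g_{A^-}\|_A\lesssim h_A^\beta$, and hence $\|\ell(g_A)-\ell(g_{A^-})\|_A\lesssim h_A^\beta$, for $g\in\cF$. For the root, $G_A\lesssim1=h_A^\beta$. Thus
\begin{equation}\label{eq:increment}
G_A\lesssim h_A^\beta\qquad\text{if $A$ is the root or if $A,A^-\notin\cO$.}
\end{equation}

\noindent\emph{The case $\beta\ne d$.}
Here $B=h^{2\beta}$. By \eqref{eq:noise1} and \eqref{eq:increment},
\[
\E\sum_{A\in\cS}|\xi_A|G_A\lesssim\delta\sum_{j=0}^J2^{jd}\,2^{-j\beta}\,\Sigma\,2^{-j(d-\beta)/2}=\delta\Sigma^2 .
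\]
If $\beta<d$, then $\delta\Sigma^2\lesssim\delta h^{\beta-d}\le h^{2\beta}$ by \eqref{eq:h}. If $\beta>d$, then $\Sigma\lesssim1$. By Lemma~\ref{lem:basic} the risk is $\lesssim h^{2\beta}+\delta$. Since $h$ is less than twice the right-hand side of \eqref{eq:h}, this proves (a) for $\beta\ne d$.

\medskip\noindent\emph{The case $\beta=d$.}
Now $h_A^\beta=\lambda(A)$. We show that the risk is $\lesssim\tau$ in both versions. The first lemma verifies a Carleson packing condition for $\cS$ and applies the standard argument by which such a condition forces geometric decay.

\begin{lemma}\label{lem:packing}
Uniformly over all realizations of $\cT$, we have $\sum_{A\in\cS}\rho(A)^6\lambda(A)\lesssim1$.
\end{lemma}

\begin{proof}
Assign to each $A\in\cT\setminus\cO$ a leaf contained in $A$ of level at most $j(A)+k+1$. This leaf has volume at least $2^{-(k+1)d}\lambda(A)$. Each leaf is assigned to at most $k+2$ cells, and the leaves are disjoint. So, with $\Lambda_0=(k+2)2^{(k+1)d}$,
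\[
\sum_{A\in\cT\setminus\cO,\ A\subseteq R}\lambda(A)\le\Lambda_0\lambda(R),\qquad R\in\cT .
\]
Every other cell of $\cS$ contained in $R$ is either $R$ itself or a child of a cell in this sum. Hence, with $\Lambda=1+2\Lambda_0$,
\[
\sum_{A\in\cS,\ A\subseteq R}\lambda(A)\le\Lambda\lambda(R),\qquad R\in\cT .
\]
Let $a_i$ be the total volume of the cells of rank $i$, and let $b_i=\sum_{l\ge i}a_l$. Each cell of rank at least $i$ is contained in a cell of rank $i$, so $b_i\le\Lambda a_i$. It follows that $b_{i+1}=b_i-a_i\le(1-1/\Lambda)b_i$. Since $b_1\le\Lambda$, we obtain $a_i\le\Lambda(1-1/\Lambda)^{i-1}$, and so $\sum_ii^6a_i\lesssim1$.
\end{proof}

Next we control the errors made in growing the tree. Call a cell $R$ of level at most $J$ \emph{false} if $\widetilde\mu(R)>2t_R$ and $\mu(R)<t_R$. Let $\chi_A=1$ if $A$ contains a false cell of level $j(A)+k$, and $\chi_A=0$ otherwise.

\begin{lemma}\label{lem:tree}
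We have $\E B\lesssim\tau$ and $\E\sum_{j(A)\le J}(j(A)+1)^2\chi_A\lesssim1$.
\end{lemma}

\begin{proof}
Let $A$ have level $j\le J$. By \eqref{eq:h}, $\delta\le\tau$ and $1/n\le h^{3d}\le\tau\lambda(A)$. Together with \eqref{eq:noise1} this gives
\begin{equation}\label{eq:var}
\operatorname{Var}\widetilde\mu(A)\lesssim\frac{\mu(A)}n+\delta^2(j+1)^4\le\lambda(A)^2\big(\mu(A)t_A+t_A^2(j+1)^4\big).
\end{equation}
By Chebyshev's inequality, $A$ is false with probability $\lesssim\lambda(A)^2(j+1)^4$. A union bound over $2^{kd}$ cells shows that $\E\chi_A\lesssim\lambda(A)^2(j+1)^4$ as well. The second claim follows from $\sum_j2^{-jd}(j+1)^6<\infty$.

In $B=\sum_{A\in\cL}\lambda(A)^2\mu(A)$, the leaves of level $J$ contribute at most $h^{2d}\le\tau$. The leaves with $\mu(A)\le4t_A$ contribute at most $4\tau\sum_{A\in\cL}\lambda(A)=4\tau$. Every other leaf satisfies $\widetilde\mu(A)\le2t_A<\mu(A)/2$. For a cell with $\mu(A)>4t_A$, Chebyshev's inequality and \eqref{eq:var} yield
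\[
\lambda(A)^2\mu(A)\,\PP\big(\widetilde\mu(A)<\mu(A)/2\big)\lesssim\lambda(A)^4t_A(j+1)^4=\tau\lambda(A)^3(j+1)^4 .
\]
The sum of the right-hand side over all cells is $\lesssim\tau$.
\end{proof}

\begin{lemma}\label{lem:G}
For every $A\in\cS$,
\[
G_A\lesssim\lambda(A)+\chi_A+\Big(\frac{\lambda(A)}\tau\int_Af^2\,d\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We always have $G_A\lesssim1$, so we may assume $\chi_A=0$. By \eqref{eq:increment} and the definition of $\cS$, we may also assume that $A$ is not the root and that exactly one of $A,A^-$ lies in $\cO$. Then $\Delta_A(g)$ equals $\ell(g_A)$ for all $g$, or $-\ell(g_{A^-})$ for all $g$. Taylor polynomials are linear in the function, and \eqref{eq:taylor} applies to $f\in\cF(\beta,2C)$. In both cases, therefore,
\[
G_A\lesssim\|f_A\|_A+\lambda(A).
\]
Since $A$ or $A^-$ lies in $\cO$, the cell $A$ contains no leaf of level at most $j(A)+k$. So every cell $R\subseteq A$ of level $j(A)+k$ belongs to $\cT$ and has been split. None of these cells is false, so each satisfies $\mu(R)\ge t_R\ge\tau/\lambda(A)$. Choose $R$ as in \eqref{eq:k} for the polynomial $f_A$. Then
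\[
\|f_A\|_A\le2\inf_R|f_A|\lesssim\lambda(A)+\inf_R|f|\le\lambda(A)+\Big(\frac1{\mu(R)}\int_Rf^2\,d\mu\Big)^{1/2},
\]
and the claim follows.
\end{proof}

We now combine the lemmas. Put $W=\tau^{-1}\sum_{A\in\cS}\rho(A)^2\lambda(A)|\xi_A|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:overlap},
\begin{align*}
\sum_{A\in\cS}|\xi_A|\Big(\frac{\lambda(A)}\tau\int_Af^2\,d\mu\Big)^{1/2}
&\le W^{1/2}\Big(\sum_{A\in\cS}\rho(A)^{-2}\int_Af^2\,d\mu\Big)^{1/2}\\
&\le(2W)^{1/2}\|f\|_\mu .
\end{align*}
Condition on the messages of the first group, and write $\E'$ for the conditional expectation. This fixes $\cT,\cO,\cS,\rho,B$ and all $\chi_A$, while the raw data in $I$ remain independent with law $P$. Insert Lemma~\ref{lem:G} into Lemma~\ref{lem:basic}, and absorb the factor $\|f\|_\mu$ into the left-hand side by Young's inequality. The result is
\[
\|f\|_\mu^2\lesssim B+\Omega+W+\sum_{A\in\cS}|\xi_A|\big(\lambda(A)+\chi_A\big).
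\]
In both versions $\E'|\xi_A|^2\lesssim\tau^2\rho(A)^4$, by \eqref{eq:noise1} or \eqref{eq:noise2} and $\delta\le h^{2d}$. Also $\E'\Omega\lesssim h^{2d}\le\tau$ and $\rho(A)\le j(A)+1$. Hence
\[
\E'\|f\|_\mu^2\lesssim B+\tau+\tau\sum_{A\in\cS}\rho(A)^6\lambda(A)+\tau\sum_{j(A)\le J}(j(A)+1)^2\chi_A .
\]
Lemmas~\ref{lem:packing} and~\ref{lem:tree} now give $\E\|f\|_\mu^2\lesssim\tau$.

Finally, $h^{2d}\asymp\delta\vee n^{-2/3}$, which proves (a) for $\beta=d$. If $\alpha\le1$, then $h^{2d}\asymp\delta$ and $J+1\lesssim1+\log N$, which proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:lower} (Lower bounds)}\label{s:proof:lower}

Both parts use Assouad's method at a single level $j$. Part (a) follows the argument of \citet{GK}, with $p$ as an additional parameter. In part (b) we choose $j$ and $p$ after the mechanism has been fixed. To do so we bound the total information about all levels by a Bessel inequality. Information bounds of this kind are used by \citet{ACST} and, across resolutions, by \citet{LCH}.

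Fix $K\in C^\infty(\R^d)$ with compact support in $(0,1)^d$, $\int K=0$ and $\int K^2=1$. For $j\ge1$ let $\cH_j$ be the set of the $2^{jd-1}$ cells of level $j$ in $H$. For such a cell $A$, with lowest corner $a_A$, put $\psi_A(x)=h_A^{-d/2}K((x-a_A)/h_A)$. Define
\[
m_\theta=c_0\,2^{-j(\beta+d/2)}\sum_{A\in\cH_j}\theta_A\psi_A,\qquad\theta\in\{-1,1\}^{\cH_j}.
\]
The supports are disjoint, so the derivatives of $m_\theta$ of order $l\le s+1$ are $\lesssim c_02^{j(l-\beta)}$ in absolute value. For $|\kappa|=s$ this gives
\[
|\partial^\kappa m_\theta(x)-\partial^\kappa m_\theta(x')|\lesssim c_02^{j(s-\beta)}\big(1\wedge2^j|x-x'|\big)\le c_0|x-x'|^{\beta-s}.
\]
We can therefore fix $c_0>0$, independent of $j$, such that $m_\theta\in\cF$ and $|m_\theta|\le T$. Let $P_\theta\in\cP_0$ be given by $X\sim\mu_p$ and $\PP(Y=\pm T|X)=\frac12(1\pm m_\theta(X)/T)$. Let $M_\theta$ be the corresponding law of all messages. Write $\theta^A$ for $\theta$ with the sign at $A$ reversed, and set
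\[
\mathcal K_A=\max_\theta\mathrm{KL}(M_\theta,M_{\theta^A}).
\]

Let $\widehat\theta_A$ be a sign for which $c_02^{-j(\beta+d/2)}\widehat\theta_A\psi_A$ is closest to $\mtilde$ in $L^2(A,dx)$. By the triangle inequality,
\[
\|\mtilde-m_\theta\|_{\mu_p}^2\ge p\,c_0^2\,2^{-j(2\beta+d)}\sum_{A\in\cH_j}\IND_{\{\widehat\theta_A\ne\theta_A\}} .
\]
Draw $\theta$ uniformly. Pairing $\theta$ with $\theta^A$ and using Pinsker's inequality, we see that $\widehat\theta_A\ne\theta_A$ has probability at least $\frac12(1-\sqrt{\mathcal K_A/2})$. By concavity of the square root,
\begin{equation}\label{eq:assouad}
\frac1{|\cH_j|}\sum_{A\in\cH_j}\mathcal K_A\le\frac12
\quad\Longrightarrow\quad
\sup_{P\in\cP_0}\E\|\mtilde-m\|_\mu^2\ge\frac{c_0^2}8\,p\,2^{-2j\beta}.
\end{equation}

\noindent\emph{Proof of (a).}
For sequentially interactive $\alpha$-LDP mechanisms, \citet[Equation~(14)]{DJW} show that
\[
\mathrm{KL}(M_\theta,M_{\theta'})\le4n(e^\alpha-1)^2\,\mathrm{TV}(P_\theta,P_{\theta'})^2 ,
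\]
where $\mathrm{TV}$ is the total variation distance. Here
\[
\mathrm{TV}(P_\theta,P_{\theta^A})=\frac1{2T}\int|m_\theta-m_{\theta^A}|\,d\mu_p\lesssim p\,2^{-j(\beta+d)},
\]
so $\mathcal K_A\lesssim p^22^{-2j(\beta+d)}\delta^{-2}$. Let $j^*$ be the least positive integer with $\delta2^{j^*(\beta+d)}\ge1$. For $1\le j\le j^*$ take $p=c_1\delta2^{j(\beta+d)}$, which is at most $c_12^{\beta+d}$. If the constant $c_1$ is small enough, then $p\le1$ and \eqref{eq:assouad} applies. The maximal risk is therefore $\gtrsim\delta2^{j(d-\beta)}$. The choice $j=1$ gives $\delta$, and $j=j^*$ gives $\delta^{2\beta/(\beta+d)}$.

\medskip\noindent\emph{Proof of (b).}
We first show that, in $L^2([0,1]^d,dx)$,
\begin{equation}\label{eq:bessel}
\sum_{j\ge1}\sum_{A\in\cH_j}\langle u,\psi_A\rangle^2\lesssim\|u\|_2^2 .
\end{equation}
Functions that belong to disjoint cells are orthogonal. If $R\subseteq A$ and $j(R)=j(A)+l$, then $\int\psi_R=0$ implies
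\[
|\langle\psi_A,\psi_R\rangle|\lesssim h_R\|\nabla\psi_A\|_\infty\|\psi_R\|_1\lesssim2^{-l}\,2^{-ld/2}.
\]
For finitely many non-zero coefficients $b_A$, it follows that
\[
\Big\|\sum_Ab_A\psi_A\Big\|_2^2\lesssim\sum_{l\ge0}2^{-l}\sum_A\sum_{\substack{R\subseteq A\\ j(R)=j(A)+l}}\big(2^{-ld}b_A^2+b_R^2\big)\lesssim\sum_Ab_A^2 .
\]
This gives \eqref{eq:bessel} by duality.

Now let $Q_1,\dots,Q_n$ be non-interactive, and put $\nu_i=Q_i(\cdot\,|0,T)$. By $\alpha$-LDP, $Q_i(\cdot\,|x,y)$ has a $\nu_i$-density $q_i(z|x,y)$ with values in $[e^{-\alpha},e^\alpha]$. It can be chosen jointly measurable because the message space is standard Borel. Define
\[
u_{i,z}(x)=q_i(z|x,T)-q_i(z|x,-T),\qquad
\mathcal I_A=\sum_{i=1}^n\int\langle u_{i,z},\psi_A\rangle^2\,\nu_i(dz).
\]
The numbers $\mathcal I_A$ do not depend on $p$ or $\theta$. Since $|u_{i,z}|\lesssim\alpha$, inequality \eqref{eq:bessel} gives $\sum_{j\ge1}\sum_{A\in\cH_j}\mathcal I_A\lesssim n\alpha^2=\delta^{-2}$.

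Let $L$ be the least positive integer with $\delta2^{3dL}\ge1$, so that $L\asymp1+\log N$. There is a level $j\in\{1,\dots,L\}$ with
\begin{equation}\label{eq:level}
\sum_{A\in\cH_j}\mathcal I_A\lesssim\frac1{\delta^2L}.
\end{equation}
Use the hypotheses of this level. Under $P_\theta$ the messages are independent, and $Z_i$ has a $\nu_i$-density that is at least $e^{-\alpha}$. When $\theta$ is replaced by $\theta^A$, this density changes by
\[
\frac1{2T}\int u_{i,z}\,(m_{\theta^A}-m_\theta)\,d\mu_p=-\frac{c_0\theta_A}T\,p\,2^{-3jd/2}\langle u_{i,z},\psi_A\rangle ,
\]
where we used $\beta=d$. Bounding the Kullback--Leibler divergence of each message by its $\chi^2$-divergence, we obtain $\mathcal K_A\lesssim p^22^{-3jd}\mathcal I_A$. By \eqref{eq:level},
\[
\frac1{|\cH_j|}\sum_{A\in\cH_j}\mathcal K_A\lesssim\frac{p^2\,2^{-4jd}}{\delta^2L}.
\]
Take $p=c_2\delta\sqrt L\,2^{2jd}$. Since $\sqrt L\le2^{dL}$, we have $p\le c_2\delta2^{3dL}\le c_22^{3d}$. If the constant $c_2$ is small enough, then $p\le1$ and \eqref{eq:assouad} applies. The maximal risk is therefore $\gtrsim p\,2^{-2jd}=c_2\delta\sqrt L$, which proves (b).\qed

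\begin{thebibliography}{99}\small

\bibitem[Acharya et al.(2023)]{ACST}
Acharya, J., Canonne, C.~L., Sun, Z. and Tyagi, H. (2023). Unified lower bounds for interactive high-dimensional estimation under information constraints. \emph{Advances in Neural Information Processing Systems} 36.

\bibitem[Berrett et al.(2021)]{BGW}
Berrett, T.~B., Gy\"orfi, L. and Walk, H. (2021). Strongly universally consistent nonparametric regression and classification with privatised data. \emph{Electron. J. Stat.} 15, 2430--2453.

\bibitem[Butucea et al.(2023)]{BRS}
Butucea, C., Rohde, A. and Steinberger, L. (2023). Interactive versus noninteractive locally differentially private estimation: two elbows for the quadratic functional. \emph{Ann. Statist.} 51, 464--486.

\bibitem[Cai et al.(2024)]{CCV}
Cai, T.~T., Chakraborty, A. and Vuursteen, L. (2024). Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. arXiv:2406.06755.

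\bibitem[Chen et al.(2025)]{CLRS}
Chen, F., Li, J., Rakhlin, A. and Simchi-Levi, D. (2025). Beyond covariance matrix: the statistical complexity of private linear regression. arXiv:2502.13115.

\bibitem[Cormode et al.(2019)]{CKS}
Cormode, G., Kulkarni, T. and Srivastava, D. (2019). Answering range queries under local differential privacy. \emph{Proc. VLDB Endow.} 12, 1126--1138.

\bibitem[Duchi et al.(2018)]{DJW}
Duchi, J.~C., Jordan, M.~I. and Wainwright, M.~J. (2018). Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.} 113, 182--201.

\bibitem[Duchi and Ruan(2024)]{DR}
Duchi, J.~C. and Ruan, F. (2024). The right complexity measure in locally private estimation: it is not the Fisher information. \emph{Ann. Statist.} 52, 1--51.

\bibitem[Gy\"orfi et al.(2002)]{GKKW}
Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

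\bibitem[Gy\"orfi and Kroll(2025)]{GK}
Gy\"orfi, L. and Kroll, M. (2025). On rate optimal private regression under local differential privacy. \emph{Statist. Sinica} 35, 613--627. Our comments refer to the version arXiv:2206.00114.

\bibitem[He et al.(2023)]{HVZ}
He, Y., Vershynin, R. and Zhu, Y. (2023). Algorithmically effective differentially private synthetic data. \emph{Conference on Learning Theory}.

\bibitem[Liang et al.(2015)]{LRS}
Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{Conference on Learning Theory}.

\bibitem[Liu et al.(2026)]{LCH}
Liu, Y., Chang, X. and Hu, Q. (2026). Sharp critical rates for locally private distribution estimation. arXiv:2611.01289.

\bibitem[Smith et al.(2017)]{STU}
Smith, A., Thakurta, A. and Upadhyay, J. (2017). Is interaction necessary for distributed private learning? \emph{IEEE Symposium on Security and Privacy}.

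\bibitem[Zhang et al.(2016)]{ZXX}
Zhang, J., Xiao, X. and Xie, X. (2016). PrivTree: a differentially private algorithm for hierarchical decompositions. \emph{ACM SIGMOD}.

\end{thebibliography}

\end{document}
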